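\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\tA}{\mathsf A}
\newcommand{\tB}{\mathsf B}
\newcommand{\tC}{\mathsf C}
\newcommand{\tD}{\mathsf D}
\newcommand{\tX}{\mathsf X}
\newcommand{\tY}{\mathsf Y}
\newcommand{\Db}{D^b}
\newcommand{\Kb}{K^b}
\newcommand{\edge}{\;\mbox{---}\;}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
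\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Classification of directed hereditary abelian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20; 18E10; 18G80; 17B22}

\begin{abstract}
We classify, up to equivalence, the $\Hom$-finite directed hereditary abelian categories over an arbitrary field. Serre duality is not assumed, and directedness may be replaced by the condition that every indecomposable object is a brick. Apart from module categories of representation-finite hereditary algebras, the connected ones form five families, indexed by linearly ordered sets with an arbitrary sign function. We determine which of them are equivalent, which are derived equivalent, and which satisfy Serre duality.

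The proof exhibits such a category as a union of Dynkin subcategories, and then uses a partial tilting set to rebuild it from its root system and Euler form.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $k$ be any field. This paper gives the complete list, up to equivalence, of the $k$-linear $\Hom$-finite \emph{directed hereditary abelian categories} (the definitions follow below). It thereby settles the directed case of the classification problem for hereditary categories.

\medskip
The starting point is formed by the following results.
\begin{enumerate}
\item Gabriel \cite{Gabriel} and Dlab and Ringel \cite{DR75,DR76} classify the representation-finite hereditary algebras. These account for the directed categories with finitely many indecomposables.
\item Over an algebraically closed field, Happel \cite{Happel01} treats hereditary categories with a tilting object, and Reiten and Van den Bergh \cite{RVdB} treat noetherian ones with Serre duality. Ringel \cite{Ringel02} found directed categories with Serre duality which are not derived equivalent to any of these.
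\item Van Roosmalen \cite[Theorem 1.2]{vR08} proves that, over an algebraically closed field, a connected $\Ext$-finite directed hereditary category \emph{with Serre duality} is \emph{derived} equivalent to the category of finitely and cofinitely presented representations of a Dynkin quiver or of a poset $A_\cL$ or $D_\cL$. Here $\cL$ is a locally discrete linearly ordered set.
\end{enumerate}
The later classifications of uniserial categories \cite{vR12}, of categories generated by preprojectives \cite{BvR}, and of numerically finite categories \cite{vR16} also assume Serre duality and an algebraically closed field. Directed categories without Serre duality have been studied in particular cases. The main ones are the continuous quivers of type $\tA$ \cite{IT,IRT1}, which are classified up to derived equivalence in \cite{IRT3}. Related constructions are the generalized thread quivers of \cite{PRY} and the threaded species of \cite{BTR}, which include types $\tB$ and $\tC$.

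We improve on (3) in several directions at once. We drop Serre duality, the condition on the field and the finiteness of $\Ext^1$, we weaken directedness, and we classify the abelian categories themselves.

\medskip
We need some terminology. Let $\cA$ be a $k$-linear abelian category with finite dimensional $\Hom$-spaces.
\begin{enumerate}
\item $\cA$ is \emph{hereditary} if $\Ext^2_\cA$ vanishes. It is \emph{$\Ext$-finite} if all $\Ext$-spaces are finite dimensional.
\item $\cA$ is \emph{directed} if there is no cycle $X_0\to X_1\to\cdots\to X_n\to X_0$, $n\ge0$, of non-zero non-invertible maps between indecomposables.
\item An object $X$ is a \emph{brick} if $\End X$ is a division algebra, and is \emph{rigid} if $\Ext^1(X,X)=0$.
\item A full subcategory is \emph{wide} if it is closed under kernels, cokernels and extensions. It is a \emph{Dynkin subcategory} if, in addition, it is equivalent to $\modu H$ for a finite dimensional hereditary algebra $H$ of finite representation type.
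\item $\cA$ satisfies \emph{Serre duality} if there are an auto-equivalence $\bS$ of $\Db\cA$ and natural isomorphisms $\Hom(X,Y)\cong\Hom(Y,\bS X)^*$.
\end{enumerate}

\begin{theorem}\label{thm:local}
For a $\Hom$-finite hereditary abelian category $\cA$ the following are equivalent.
\begin{enumerate}
\item $\cA$ is directed.
\item Every indecomposable object is a brick.
\item Every indecomposable object is rigid.
\item Every object lies in a Dynkin subcategory.
\end{enumerate}
Such a category is $\Ext$-finite.
\end{theorem}

The categories on our list are representations of a line whose \emph{arrows} form an arbitrary linearly ordered set, with a boundary condition at the left end. Let $F$ be a finite dimensional division algebra over $k$. A \emph{head} is an exact functor $R\colon\cH\to\modu F$ of one of the following five types, where $G$ is a second division algebra.
\[
\begin{array}{c|l|l}
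\text{type}&\cH&R\\ \hline
\tA&0&0\\
\tB&\modu G,\text{ where }G\subset F\text{ and }\dim_kF=2\dim_kG&-\otimes_GF\\
\tC&\modu G,\text{ where }F\subset G\text{ and }\dim_kG=2\dim_kF&\text{restriction}\\
\tD&\text{pairs }(V_+,V_-)\text{ in }\modu F&V_+\oplus V_-\\
\tD'&\text{diagrams }V_+\to U\to V_-\text{ in }\modu F&U
\end{array}
\]
The \emph{coefficients} of the head are the algebra $F$ in types $\tA,\tD,\tD'$, and the given inclusion of algebras in types $\tB,\tC$.

Let $I$ be a linearly ordered set and $o\colon I\to\{\pm1\}$ any function. For a non-empty finite subset $J=\{j_1<\dots<j_n\}$, an object of $\rep(J,o;R)$ consists of an object $V\in\cH$ and a diagram
\begin{equation}\label{eq:step}
RV=W_0\overset{j_1}{\edge}W_1\overset{j_2}{\edge}\cdots\overset{j_{n-1}}{\edge}W_{n-1}\overset{j_n}{\edge}W_n=0
\end{equation}
in $\modu F$. The map labelled $j$ points to the right if $o(j)=1$ and to the left if $o(j)=-1$. We enlarge $J$ by inserting identity maps, and call the direct limit over all $J$ the category $\rep(I,o;R)$ of \emph{step representations}. Our main result reads as follows.

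\begin{theorem}\label{thm:main}
\begin{enumerate}
\item A connected $\Hom$-finite hereditary abelian category is directed if and only if it is equivalent to $\modu H$, with $H$ a representation-finite hereditary algebra, or to $\rep(I,o;R)$, with $I$ infinite.
\item Let $I$ and $I'$ be infinite. Then $\rep(I,o;R)$ and $\rep(I',o';R')$ are equivalent if and only if the heads have the same type and isomorphic coefficients, and there is a bijection $\pi\colon I\to I'$ as follows.
\begin{itemize}
\item In types $\tB,\tC,\tD,\tD'$: $\pi$ is increasing and $o'\pi=o$, except possibly at a maximum of $I$.
\item In type $\tA$: either $\pi$ is increasing and $o'\pi=o$, or $\pi$ is decreasing and $o'\pi=-o$, in both cases except possibly at a minimum or maximum of $I$.
\end{itemize}
\end{enumerate}
\end{theorem}

For the derived categories, put $L=I$, except in type $\tD'$, where $L$ is $I$ together with a new minimum $m$, and $o(m)=1$. List first the elements of $L$ with $o=1$ in increasing order, then those with $o=-1$ in decreasing order. Bending this list into a circle gives the \emph{cyclic order} of $\rep(I,o;R)$.

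\begin{theorem}\label{thm:derived}
Let $I$ and $I'$ be infinite.
\begin{enumerate}
\item The categories $\rep(I,o;R)$ and $\rep(I',o';R')$ are derived equivalent if and only if they have the same type (counting $\tD'$ as $\tD$), isomorphic coefficients and isomorphic cyclic orders.
\item The category $\rep(I,o;R)$ satisfies Serre duality if and only if every element of its cyclic order has an immediate successor and an immediate predecessor.
\end{enumerate}
\end{theorem}

The theorem of \cite{vR08} is a special case; see Remark \ref{rem:vR}. Its proof studies Auslander--Reiten components and probes objects by quasi-simples. Neither tool is available here, because the category need not have a single irreducible map. We proceed as follows.

\medskip\noindent
\textbf{Step 1.} If all indecomposables are rigid, then the Euler form is positive definite and there are no cycles of non-split extensions. Hence any finite set of objects generates the same thick subcategory as a partial tilting set. This gives Theorem \ref{thm:local} (\S\ref{sec:PTS}).

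\medskip\noindent
\textbf{Step 2.} The classes of the indecomposables then form a locally finite root system. The classification of such systems and a compactness argument produce the pair $(I,o)$ (\S\ref{sec:roots}).

\medskip\noindent
\textbf{Step 3.} As in \cite{vR08}, the last step uses a partial tilting set which is a chain, possibly ending in a fork. We find it from the Euler form alone, and use it to lift isometries of root systems to derived equivalences (\S\ref{sec:classification}).

\medskip
Writing a hereditary category as a union of finite ones is a device also used in \cite{vR12,IT}. For finite sets, the passage between signed linear orders and cyclic orders is familiar from \cite{Reading}.

\section{Notations and conventions}

Categories are essentially small and $k$-linear, and functors are $k$-linear. Algebras are finite dimensional over $k$, and $\modu H$ denotes the finite dimensional right $H$-modules. An abelian category is \emph{connected} if it is non-zero and not a product of two non-zero categories. We write $\hom(X,Y)=\dim_k\Hom(X,Y)$.

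For objects of the bounded derived category $\Db\cA$ we put $\Hom^*(X,Y)=\bigoplus_n\Hom(X,Y[n])$. We write $\thick\Sigma$ for the thick subcategory generated by a set of objects $\Sigma$, and $\add\Sigma$ for its additive closure.

If $\cA$ is $\Ext$-finite and hereditary, the space $K(\cA)=K_0(\cA)\otimes\bR$ carries the Euler form
\[
\chi(X,Y)=\sum_n(-1)^n\hom(X,Y[n]).
\]
An \emph{isometry} is a linear bijection preserving $\chi$. We let $\Phi^+\subset K(\cA)$ be the set of classes of indecomposables of $\cA$, and $\Phi=\Phi^+\cup-\Phi^+$.

\section{Preliminaries}

Let $\cA$ be $\Hom$-finite and hereditary. It is a Krull--Schmidt category, and every object of $\Db\cA$ is a finite sum of shifts of indecomposables of $\cA$. Heredity is equivalent to the right exactness of $\Ext^1$ \cite[Lemma A.1]{RVdB}. We will constantly use it in the following form:
\begin{equation}\label{eq:onto}
\Ext^1(X,Y)\to\Ext^1(X',Y')\text{ is onto if $X'$ is a subobject of $X$ and $Y'$ is a quotient of $Y$.}
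\end{equation}
A rigid indecomposable is a brick \cite[Lemma 4.1]{HR}. A wide subcategory $\cB$ is hereditary, and $\Db\cB$ is a thick subcategory of $\Db\cA$. Conversely, a thick subcategory of $\Db\cA$ meets $\cA$ in a wide subcategory.

The first lemma is contained in \cite[Lemma 3.1]{vR08}.

\begin{lemma}\label{lem:onedegree}
Let $\cA$ be directed and $\Ext$-finite, and let $X,Y\in\Db\cA$ be indecomposable. Then $\Hom^*(X,Y)$ is concentrated in one degree. Thus its dimension is $|\chi(X,Y)|$, and the degree is even if $\chi(X,Y)>0$.
\end{lemma}

\begin{proof}
We may assume $X,Y\in\cA$. If $0\to Y\to E\to X\to0$ does not split, any indecomposable summand $E'$ of $E$ gives non-zero non-invertible maps $Y\to E'\to X$. A non-zero map $X\to Y$ would close up a cycle.
\end{proof}

A set $\Sigma$ of indecomposables of $\Db\cA$ is a \emph{partial tilting set} if $\Hom(X,Y[n])=0$ for all $X,Y\in\Sigma$ and $n\ne0$. We recall three known theorems.

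\begin{theorem}[{\cite[\S4.3]{Keller}; see also \cite[\S5]{vR08}}]\label{thm:tilting}
If $\cA$ is $\Ext$-finite and $\Sigma$ is a partial tilting set, then the inclusion of $\add\Sigma$ extends to a triangle equivalence $\Kb(\add\Sigma)\to\thick\Sigma$.
\end{theorem}

\begin{theorem}[\cite{DR75,DR76,Happel88}]\label{thm:DR}
A connected hereditary algebra $H$ is representation-finite if and only if $\modu H$ is the category of representations of a $k$-species on a Dynkin diagram. In this case $\modu H$ is directed. The set $\Phi$ is a reduced irreducible root system for the symmetrized Euler form, with the classes of the simple modules as a basis, and the indecomposables correspond bijectively to the positive roots. The category $\Db(\modu H)$ has a Serre functor $\tau[1]$, and each of its indecomposables is obtained from a projective module by powers of $\tau$ and $[1]$.
\end{theorem}

For a set $S$, let $\bR^{(S)}$ have the orthonormal basis $(e_s)_{s\in S}$, and put
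\[
\tA_S=\{e_t-e_s\},\quad\tD_S=\{\pm e_t\pm e_s\},\quad\tB_S=\tD_S\cup\{\pm e_s\},\quad\tC_S=\tD_S\cup\{\pm2e_s\},
\]
where $s\ne t$. If $S$ is linearly ordered, a root is \emph{positive} when its last non-zero coordinate is positive.

\begin{theorem}[{\cite[\S\S8--9]{LN}, \cite{Bourbaki}}]\label{thm:LN}
\begin{enumerate}
\item Let $\Phi$ be a subset of an infinite dimensional real inner product space. Suppose that the space is a directed union of finite dimensional subspaces $U$ such that $\Phi\cap U$ is a reduced irreducible root system in $U$. Then $\Phi\cong\tX_S$ for an infinite set $S$ and some $\tX\in\{\tA,\tB,\tC,\tD\}$.
\item Let $\tX,\tY\in\{\tA,\tB,\tC,\tD\}$ and $|S|\ge5$. If $\varphi\colon\tX_S\to\tY_{S'}$ is an isomorphism of root systems, then $\tX=\tY$ and $\varphi$ is induced by a \emph{signed bijection} $e_s\mapsto\sigma(s)e_{\pi(s)}$. Here $\pi\colon S\to S'$ is a bijection, $\sigma(s)=\pm1$, and $\sigma$ is constant in type $\tA$.
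\end{enumerate}
\end{theorem}

\section{On step representations}\label{sec:step}

We abbreviate $\rep(J,o;R)$ to $\rep(J)$, and put $d=\dim_kF$. In types $\tB$ and $\tC$ we have $R=-\otimes_GM$, where the $G$-$F$-bimodule $M$ is $F$ in type $\tB$ and $G$ in type $\tC$.

\begin{proposition}\label{prop:models}
If $|I|\ge2$, then $\rep(I,o;R)$ is a connected $\Ext$-finite directed hereditary abelian category. Conversely, let $H$ be a connected representation-finite hereditary algebra whose root system is of classical type and of rank at least $4$. Then $\modu H\cong\rep(J,o;R)$ for a finite $J$.
\end{proposition}

\begin{proof}
For finite $J$ with $|J|\geq2$, the category $\rep(J)$ consists of the representations of a species on a Dynkin diagram. In types $\tB$ and $\tC$, note here that maps $W\to V\otimes_GM$ correspond to maps $W\otimes_F\Hom_G(M,G)\to V$.

For $J\subset J'$, the functor $\rep(J)\to\rep(J')$ is exact and fully faithful. Its essential image consists of the diagrams whose maps labelled by $J'\setminus J$ are invertible, and this subcategory is wide. So the limit is abelian and is the directed union of the Dynkin subcategories $\rep(J)$. Each of the stated properties passes to this union.

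For the converse, write $\modu H$ as in Theorem \ref{thm:DR}. The bimodule on a simple edge is one dimensional on both sides. Since the diagram is a tree, we may identify all these bimodules, and the adjacent division algebras, with one algebra $F$. This settles type $\tA$. For a diagram of type $\tD$ we obtain the head $\tD$ if the two short arrows both point towards or both point away from the branch vertex, and the head $\tD'$ otherwise.

If there is a double edge, its end vertex carries a division algebra $G$. The map along this edge can be written as $V\otimes_GM\to W$ or $W\to V\otimes_GM$, for a bimodule $M$ of dimension $1$ on one side and $2$ on the other. Choosing a generator on the one dimensional side identifies $M$ with $F$ or with $G$.
\end{proof}

\subsection{The Euler form}

Let $S=I$ in types $\tA,\tB,\tC$. In type $\tD$ adjoin an element $*$ below $I$, and in type $\tD'$ adjoin two elements $m<*$ below $I$. Thus $L=S\setminus\{*\}$ is the set from the introduction. Let $\omega$ be the alternating form on $\bR^{(S)}$ with
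\[
\omega(e_*,-)=0,\qquad\omega(e_t,e_s)=o(s)\quad\text{for $s<t$ in $L$}.
\]

\begin{definition}
A \emph{frame} of an $\Ext$-finite hereditary category $\cA$ consists of one of the five types, a pair $(I,o)$, a number $d>0$, and an identification of $K(\cA)$ with the span of the corresponding root system $\tX_S$ (which is $\tD_S$ in type $\tD'$). We require that $\Phi^+$ is the set of positive roots of $\tX_S$ and that
\begin{equation}\label{eq:euler}
\chi(x,y)=\tfrac d2\bigl(x\cdot y+\omega(x,y)\bigr).
\end{equation}
\end{definition}

\begin{proposition}\label{prop:frame}
The category $\rep(I,o;R)$ has a frame with the type of $R$, the pair $(I,o)$, and $d=\dim_kF$.
\end{proposition}

\begin{proof}
For an object \eqref{eq:step}, let $w_r=\dim_FW_r$, and put $x_{j_r}=w_{r-1}-w_r$ and $x_i=0$ for $i\in I\setminus J$. Writing $v_\pm$ and $u$ for the $F$-dimensions of $V_\pm$ and $U$, put
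\[
x_*=v_+-v_-\quad\text{in type $\tD$},\qquad x_m=v_+-v_-,\quad x_*=v_++v_--u\quad\text{in type $\tD'$}.
\]
These coordinates do not change when $J$ is enlarged, so we may assume $I=J$. The simple objects at $W_1,\dots,W_{n-1}$ have coordinates $e_{j_{r+1}}-e_{j_r}$. The remaining simple objects have coordinates
\[
e_{j_1}\ (\tB),\qquad2e_{j_1}\ (\tC),\qquad e_{j_1}\pm e_*\ (\tD),\qquad e_*\pm e_m\text{ and }e_{j_1}-e_*\ (\tD').
\]
Together these are the simple roots of $\tX_S$.

For two objects with coordinates $x$ and $x'$, the Euler form of the species is
\[
\chi(x,x')=\chi_\cH(V,V')+d\sum_{r\ge1}w_rw'_r-d\sum_{o(j_r)=1}w_{r-1}w'_r-d\sum_{o(j_r)=-1}w_rw'_{r-1}.
\]
This can be rewritten as
\[
\tfrac2d\chi(x,x')=\Bigl(\tfrac2d\chi_\cH(V,V')-w_0w_0'\Bigr)+\sum_{r=1}^n\Bigl(x_{j_r}x'_{j_r}+o(j_r)\bigl(w_rx'_{j_r}-x_{j_r}w'_r\bigr)\Bigr).
\]
The first bracket vanishes in types $\tA,\tB,\tC$. It equals $x_*x'_*$ in type $\tD$, and $x_*x'_*+x_mx'_m+w_0x'_m-x_mw'_0$ in type $\tD'$. Since $w_r=\sum_{p>r}x_{j_p}$, we obtain \eqref{eq:euler}. The statement on $\Phi^+$ now follows from Theorem \ref{thm:DR}.
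\end{proof}

\subsection{The cyclic order}

Given a frame, write $s\lhd t$ for $s,t\in L$ if $\omega(e_s,e_t)=-1$. For $s<t$ this holds exactly when $o(s)=1$. Hence $\lhd$ is the linear order on $L$ described before Theorem \ref{thm:derived}, and it determines $\omega$.

\begin{lemma}\label{lem:rotate}
Let $\cA$ and $\cA'$ have frames with $|S|,|S'|\ge5$.
\begin{enumerate}
\item Let $a\in L$. After changing the signs of some $e_s$, we still have $\Phi=\tX_S$, and \eqref{eq:euler} holds with $\lhd$ replaced by the linear order which has the same cyclic order and has maximum $a$.
\item There is an isometry $K(\cA)\to K(\cA')$ carrying $\Phi$ to $\Phi'$ if and only if the root systems have the same type, $d=d'$, and the cyclic orders are isomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $L_1=\{s\mid s\unlhd a\}$ and $L_2=L\setminus L_1$. We must move $L_1$ behind $L_2$, that is, negate $\omega(e_s,e_t)$ for $s\in L_1$ and $t\in L_2$. Outside type $\tA$, replace $e_s$ by $-e_s$ for $s\in L_1$. In type $\tA$ nothing needs to be changed. Indeed, the two forms differ by $2(x_{L_2}y_{L_1}-x_{L_1}y_{L_2})$, where $x_{L_i}=\sum_{s\in L_i}x_s$, and this vanishes on vectors with coordinate sum zero.

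(2) Sufficiency follows from (1), applied to corresponding elements $a$ and $a'$. Conversely, an isometry is induced by a signed bijection $(\sigma,\pi)$, by Theorem \ref{thm:LN}. So the types agree, $d=d'$, and $\omega$ is preserved. In type $\tD$ we get $\pi(*)=*$, as $*$ is the only index with $\omega(e_*,-)=0$. Outside type $\tA$, a triple $(s,t,u)$ in $L$ is cyclically ordered if and only if
\[
\omega(e_s,e_t)\,\omega(e_t,e_u)\,\omega(e_u,e_s)=1.
\]
In type $\tA$ the criterion is $\omega(e_t-e_s,e_u-e_t)=-1$. Neither expression is affected by the signs $\sigma$, so $\pi$ preserves the cyclic order.
\end{proof}

\subsection{The coefficients}

In types $\tB$ and $\tC$, call an indecomposable of the derived category \emph{special} if its class is a multiple of some $e_s$. These are the objects of the shorter length in type $\tB$ and of the longer length in type $\tC$.

\begin{lemma}\label{lem:coeff}
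Let $\cA=\rep(I,o;R)$ with $|I|\geq2$.
\begin{enumerate}
\item In types $\tA,\tD,\tD'$, every indecomposable has endomorphism algebra $F$.
\item In types $\tB,\tC$, there are indecomposables $X,P\in\Db\cA$, with $P$ special and $X$ not, such that $\Hom^*(P,X)=0\ne\Hom^*(X,P)$. For any such pair there are isomorphisms $\End P\cong G$ and $\End X\cong F$ under which the bimodule $\Hom^*(X,P)$ becomes $M$.
\end{enumerate}
In particular, the coefficients can be recovered from $\Db\cA$.
\end{lemma}

\begin{proof}
Part (1) follows from Theorem \ref{thm:DR}, applied to $\rep(J)$.

In (2), the classes of $X$ and $P$ are not orthogonal for the symmetrized form, by Lemma \ref{lem:onedegree}. So both are supported on a set $J=\{i<j\}$, and $X$ and $P$ lie in $\Db\rep(J)$. There the non-special indecomposables form one orbit under $\tau$ and $[1]$. We may therefore take $X$ to be the simple object with $V=0$ and $W_1=F$.

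The condition $\chi(P,X)=0$ determines $P$ up to shift. If $o(i)=1$, then $P$ is the projective object $(G,\,M\xrightarrow{1}M)$, and $\Hom(X,P)=M$. If $o(i)=-1$, then $P$ is the simple projective object $(G,\,M\leftarrow0)$, and $\Ext^1(X,P)=M$. This also proves existence. Finally, $M$ determines the inclusion between $F$ and $G$ up to isomorphism.
\end{proof}

\begin{example}
Take type $\tA$ and $I=\bQ$, and let both values of $o$ occur in every open interval. Let $X$ have class $e_j-e_i$. For $i<s<t<j$, the object $Y$ of class $e_t-e_s$ satisfies $\chi(X,Y)=-\chi(Y,X)=\frac d2(o(t)-o(s))$. Both signs occur, so $X$ is neither projective nor injective. It is not simple either, since it is an extension of the objects of classes $e_s-e_i$ and $e_j-e_s$ in some order.
\end{example}

\section{Partial tilting sets}\label{sec:PTS}

In this section $\cA$ is a $\Hom$-finite hereditary abelian category. We prove Theorem \ref{thm:local}.

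\begin{lemma}\label{lem:middle}
Let $0\to X\xrightarrow iY\xrightarrow pZ\to0$ be a non-split sequence with $X$ and $Z$ indecomposable. If $pei=0$ for all $e\in\End Y$, then $Y$ is indecomposable.
\end{lemma}

\begin{proof}
Every idempotent of $Y$ preserves $X$. A non-trivial decomposition of $Y$ therefore writes the sequence as a sum of two non-zero exact sequences. One of them has no right term and the other has no left term, so the sequence splits.
\end{proof}

From here up to Proposition \ref{prop:universal}, \emph{we assume that every indecomposable of $\cA$ is rigid}, and hence is a brick.

\begin{lemma}\label{lem:generic}
The category $\cA$ is $\Ext$-finite. For every $Z\ne0$ there is a rigid $Z'\ne0$ with the same class in $K_0(\cA)$ such that $\hom(Z',W)\le\hom(Z,W)$ and $\hom(W,Z')\le\hom(W,Z)$ for all $W$.
\end{lemma}

\begin{proof}
We construct $Z'$ and show that $\Ext^1(Z,Z)$ is finite dimensional, by induction on $\hom(Z,Z)$. If $Z$ is not rigid, then $Z=Z_1\oplus Z_2$ with a non-split sequence $0\to Z_1\to Y\to Z_2\to0$. Left exactness gives $\hom(Y,W)\le\hom(Z,W)$ and $\hom(W,Y)\le\hom(W,Z)$. The first inequality is strict for $W=Z_1$, since the identity of $Z_1$ does not extend to $Y$. Hence $\hom(Y,Y)\le\hom(Y,Z)<\hom(Z,Z)$, and we may take $Z'=Y'$.

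By $\Hom$-finiteness and the exact sequence
\[
\Hom(Z_1,W)\to\Ext^1(Z_2,W)\to\Ext^1(Y,W)\to\Ext^1(Z_1,W)\to0,
\]
the space $\Ext^1(Z,W)$ is finite dimensional if $\Ext^1(Y,W)$ is. The same holds in the other variable. So $\Ext^1(Z,Z)$ is finite dimensional because $\Ext^1(Y,Y)$ is.
\end{proof}

\begin{lemma}\label{lem:definite}
We have $\chi(x,x)>0$ for every non-zero $x\in K_0(\cA)$. An indecomposable of $\cA$ is determined by its class, and an indecomposable of $\Db\cA$ is determined by its class up to an even shift.
\end{lemma}

\begin{proof}
Write $x=[Y]-[Z]$ with $\hom(Y,Z)+\hom(Z,Y)$ minimal. By Lemma \ref{lem:generic} we may take $Y$ and $Z$ rigid. Suppose that $f\colon Y\to Z$ is non-zero, with kernel $Y_0$, image $N$ and cokernel $Q$. By \eqref{eq:onto} we have $\Ext^1(Y,N)=0=\Ext^1(N,Q)$. Hence the maps
\[
\Hom(Y,Z)\to\Hom(Y,Q)\to\Hom(Y_0,Q)
\]
are onto, and the first one kills $f$. Moreover, $\Hom(Q,Y_0)$ embeds in $\Hom(Z,Y)$. As $x=[Y_0]-[Q]$, this contradicts minimality. So $\Hom(Y,Z)=0$, and likewise $\Hom(Z,Y)=0$. It follows that $\chi(x,x)\ge\hom(Y,Y)+\hom(Z,Z)>0$.

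For the second claim we repeat a standard argument (see \cite[\S2]{vR16}). Let $X,Y\in\cA$ be indecomposable with the same class. Since $\chi(X,Y)>0$, there is a non-zero map $X\to Y$, say with image $N$. Now $\Ext^1(X,N)=0$, so $\chi(Y,N)=\chi(X,N)>0$. Thus there is a non-zero map $Y\to N\subseteq Y$, and $N=Y$ because $Y$ is a brick. By symmetry, $X$ and $Y$ are quotients of each other, and so $X\cong Y$.

Finally, we cannot have $[X]=-[Y]$, since Lemma \ref{lem:generic} shows that $\chi(X\oplus Y,X\oplus Y)>0$.
\end{proof}

\begin{lemma}\label{lem:noextcycle}
There are no indecomposables $X_1,\dots,X_n$ in $\cA$ with $\Ext^1(X_i,X_{i+1})\ne0$ for all $i$ modulo $n$.
\end{lemma}

\begin{proof}
Choose such a cycle with $n$ minimal and, subject to this, with $\hom(X_2,X_1)$ minimal. Then $n\ge2$. We have $\Ext^1(X_n,X_2)=0$, by rigidity if $n=2$ and by minimality of $n$ otherwise.

Suppose that $f\colon X_2\to X_1$ is non-zero, with image $N$ and cokernel $Q$. Then $\Ext^1(X_n,N)=0$, so $\Ext^1(X_n,Q)\cong\Ext^1(X_n,X_1)\ne0$. Choose an indecomposable summand $Q'$ of $Q$ with $\Ext^1(X_n,Q')\ne0$. We have $\Ext^1(Q',N)\ne0$, for otherwise $Q'$ would be a proper summand of $X_1$. By \eqref{eq:onto}, $\Ext^1(Q',X_2)\ne0$. So $Q',X_2,\dots,X_n$ is again a cycle. But $\Ext^1(X_2,N)=0$, so the map $\Hom(X_2,X_1)\to\Hom(X_2,Q)$ is onto, and it kills $f$. Thus $\hom(X_2,Q')<\hom(X_2,X_1)$, a contradiction.

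Hence $\Hom(X_2,X_1)=0$. By Lemma \ref{lem:middle}, a non-split sequence $0\to X_2\to Y\to X_1\to0$ has an indecomposable middle term. If $n=2$, then $\Ext^1(Y,Y)$ maps onto $\Ext^1(X_2,X_1)\ne0$, which is impossible. If $n\ge3$, then \eqref{eq:onto} gives $\Ext^1(X_n,Y)\ne0\ne\Ext^1(Y,X_3)$, so $Y,X_3,\dots,X_n$ is a shorter cycle.
\end{proof}

The next construction is that of iterated universal extensions, as in \cite{DR92,HP}.

\begin{proposition}\label{prop:universal}
Let $X_1,\dots,X_n\in\cA$ be indecomposable. There is a rigid object $P\in\cA$ such that $\thick P=\thick\{X_1,\dots,X_n\}$, every $X_i$ is a quotient of $P$, and $\Ext^1(P,X_i)=0$ for all $i$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:noextcycle} we may number the objects so that $\Ext^1(X_j,X_l)=0$ for $j\ge l$. Suppose that $Y$ satisfies $\Ext^1(Y,X_l)=0$ for $l<j$. Form an extension $0\to X_j^r\to Y'\to Y\to0$ for which $\Hom(X_j^r,X_j)\to\Ext^1(Y,X_j)$ is onto. Then $\Ext^1(Y',X_l)=0$ for $l\le j$.

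Start with $Y=X_i$ and do this for $j=i+1,\dots,n$. We obtain an object $P_i$ with $\Ext^1(P_i,X_l)=0$ for all $l$, and an epimorphism $P_i\to X_i$ whose kernel is filtered by the $X_j$ with $j>i$. The object $P=\bigoplus P_i$ is filtered by the $X_l$, so it is rigid. By descending induction on $i$, every $X_i$ lies in $\thick P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
The implication (1)$\Rightarrow$(2) is the absence of cycles with $n=0$. For (4)$\Rightarrow$(1), note that a cycle would lie in a Dynkin subcategory, and these are directed.

(2)$\Rightarrow$(3). Let $X$ be indecomposable and suppose that $0\to X\xrightarrow iY\xrightarrow pX\to0$ does not split. For $e\in\End Y$ the map $pei$ is not invertible, hence is zero. By Lemma \ref{lem:middle}, $Y$ is indecomposable. But $ip$ is a non-zero nilpotent endomorphism of $Y$, contradicting (2).

(3)$\Rightarrow$(4). Apply Proposition \ref{prop:universal} to the indecomposable summands of the given object, and put $\cB=\cA\cap\thick P$. The summands of $P$ form a partial tilting set. By Theorem \ref{thm:tilting}, their classes generate a subgroup $\Gamma$ of $K_0(\cA)$ which contains the classes of all objects of $\cB$. By Lemma \ref{lem:definite}, $\Gamma$ is a lattice and $\chi(v,v)$ is a positive definite quadratic form on $\Gamma\otimes\bR$.

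Let $X\in\cB$ be indecomposable with class $x$. The spaces $\Hom(X,Y)$ and $\Ext^1(X,Y)$ are modules over the division algebra $\End X$, whose dimension is $\chi(x,x)$. So $v=x/\chi(x,x)$ lies in the lattice $\{v\in\Gamma\otimes\bR\mid\chi(v,\Gamma)\subseteq\bZ\}$, and $\chi(v,v)\le1$. There are finitely many such $v$, and $x=v/\chi(v,v)$. By Lemma \ref{lem:definite}, $\cB$ has finitely many indecomposables.

Applying Proposition \ref{prop:universal} to all of them gives a projective generator $P'$ of $\cB$. Hence $\cB\cong\modu\End P'$ is a Dynkin subcategory. The last assertion of the theorem is part of Lemma \ref{lem:generic}.
\end{proof}

We close with a criterion for generation. Recall that a sequence of indecomposables $E_1,\dots,E_n$ of $\Db\cA$, with $\cA$ directed, is \emph{exceptional} if $\Hom^*(E_j,E_i)=0$ for $j>i$.

\begin{lemma}\label{lem:span}
Let $\cA$ be directed and let $E_1,\dots,E_n$ be an exceptional sequence. If the class of an indecomposable $X\in\Db\cA$ lies in the real span of the $[E_i]$, then $X\in\thick\{E_1,\dots,E_n\}$.
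\end{lemma}

\begin{proof}
Take cones of the evaluation maps $\Hom^*(E_i,-)\otimes_{\End E_i}E_i\to-$ successively for $i=n,\dots,1$, as in \cite{Bondal}. This gives a triangle $X'\to X\to X''\to X'[1]$ with $X'\in\thick\{E_1,\dots,E_n\}$ and $\Hom^*(E_i,X'')=0$ for all $i$. For an indecomposable summand $Y$ of $X''$ we get $\chi(X,Y)=0$, and so $\Hom^*(X,Y)=0$ by Lemma \ref{lem:onedegree}. Thus the map $X\to X''$ vanishes, and $X$ is a summand of $X'$.
\end{proof}

\section{About the root system}\label{sec:roots}

In this section $\cA$ is a connected $\Hom$-finite directed hereditary abelian category with infinitely many indecomposables.

\begin{proposition}\label{prop:hasframe}
The category $\cA$ has a frame, and $I$ is infinite.
\end{proposition}

\begin{proof}
Any finite set of indecomposables can be enlarged to one which is connected by non-zero maps. So, by Theorem \ref{thm:local}, $\cA$ is the directed union of its connected Dynkin subcategories $\cB$. The map $K(\cB)\to K(\cA)$ preserves the definite form $\chi$, so it is injective.

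The indecomposable projectives of $\cB$ can be ordered into an exceptional sequence. By Lemma \ref{lem:span}, every indecomposable of $\cA$ with class in $K(\cB)$ lies in $\cB$. Thus $\Phi\cap K(\cB)$ is the root system of $\cB$, and $\Phi^+\cap K(\cB)$ is its set of positive roots. As $\cA\ne\cB$ for all $\cB$, the space $K(\cA)$ is infinite dimensional. By Theorems \ref{thm:DR} and \ref{thm:LN} we may identify $\Phi$ with $\tX_S$ for an infinite set $S$.

Fix $S_0\subset S$ with five elements. From now on we only consider those $\cB$ whose root system contains $\tX_{S_0}$. We claim that this root system is $\tX_T$ for a finite set $T$. Let $T=\{t\mid e_t\in K(\cB)\}$, or in type $\tA$ let $T=\{t\mid e_t-e_s\in K(\cB)\}$ for a fixed $s\in S_0$. The support of a root in $K(\cB)$ is either contained in $T$ or disjoint from it. Irreducibility rules out the second case, and the claim follows.

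By Propositions \ref{prop:models} and \ref{prop:frame}, $\cB$ has a frame. By Theorem \ref{thm:LN}(2), we may identify its index set with $T$ in such a way that its basis vectors are $\sigma(t)e_t$. Its constant $d$ equals $\chi(e_s-e_t,e_s-e_t)$ for distinct $s,t\in S_0$, and so does not depend on $\cB$. Such a frame is therefore given by the following data on $T$:
\begin{itemize}
\item a sign function $\sigma$, which is constant in type $\tA$;
\item a linear order;
\item if $\tX=\tD$, an element $*$ with at most one smaller element $m$;
\item a sign function $o$ on $T\setminus\{*\}$, with $o(m)=1$ if $m$ is present.
\end{itemize}
Let $\mathcal F_\cB$ be the set of all such data which define a frame of $\cB$. It is finite and non-empty.

Let $\cB\subseteq\cB'$, with index sets $T\subseteq T'$. If $\tX=\tD$, then by \eqref{eq:euler} the element $*$ of a frame of $\cB$ is the only $s\in T$ with $\chi(e_s,e_t)=0$ for all $t\in T\setminus\{s\}$. It must be the element $*$ of every frame of $\cB'$, since $\chi(e_s,e_t)\neq0$ for all other $s,t\in T'$. Positivity of roots and formula \eqref{eq:euler} are compatible with restriction to $T$. So in all types we have restriction maps $\mathcal F_{\cB'}\to\mathcal F_\cB$.

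An inverse limit of non-empty finite sets over a directed set is non-empty. An element of $\varprojlim\mathcal F_\cB$ is a frame of $\cA$.
\end{proof}

Each subcategory $\cB$ in this proof is equivalent to a category $\rep(J,o;R)$. By Lemma \ref{lem:coeff}, two nested ones have isomorphic coefficients, and so all of them do. We call these the \emph{coefficients of $\cA$}. Since any two objects lie in some $\cB$, Lemma \ref{lem:coeff} holds for $\cA$ with these coefficients. In particular, the constant of a frame of $\cA$ is $d=\dim_kF$.

\section{Classification}\label{sec:classification}

We first show that the root system, the Euler form and the coefficients determine the category.

\begin{proposition}\label{prop:lift}
Let $\cA$ and $\cA'$ be connected $\Hom$-finite directed hereditary abelian categories with infinitely many indecomposables and with isomorphic coefficients. Let $\varphi\colon K(\cA)\to K(\cA')$ be an isometry with $\varphi(\Phi)=\Phi'$. Then $\varphi$ is induced by a triangle equivalence $\Db\cA\to\Db\cA'$. If $\varphi(\Phi^+)=\Phi'^+$, then $\cA$ and $\cA'$ are equivalent.
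\end{proposition}

\begin{proof}
Choose a frame of $\cA$ and an element $a\in L$. By Lemma \ref{lem:rotate}(1), we may change coordinates so that $a$ is the maximum for $\lhd$. Let $\Lambda=L\setminus\{a\}$, and order it by putting $s\prec t$ when $t\lhd s$. Put $\beta_s=e_a-e_s$ for $s\in\Lambda$, and let $\Delta$ be
\[
\emptyset,\qquad\{e_a\},\qquad\{2e_a\},\qquad\{e_a+e_*,\,e_a-e_*\}
\]
for $\Phi$ of type $\tA,\tB,\tC,\tD$, respectively. The roots $\beta_s$ and $\gamma\in\Delta$ together span $K(\cA)$. From \eqref{eq:euler} we find
\begin{equation}\label{eq:gram}
\chi(\beta_s,\beta_t)=\begin{cases}d&\text{if }s\preceq t,\\0&\text{if }s\succ t,\end{cases}
\qquad\chi(\gamma,\beta_s)=0,\qquad
\chi(\beta_s,\gamma)=\begin{cases}2d&\text{in type }\tC,\\d&\text{otherwise,}\end{cases}
\end{equation}
and $\chi(\gamma,\gamma')=0$ for distinct $\gamma,\gamma'\in\Delta$. Choose indecomposables $X_s$ and $P_\gamma$ in $\Db\cA$ with these classes. By Lemma \ref{lem:onedegree}, the spaces $\Hom^*$ between them have the dimensions just computed, and each is concentrated in a single even degree. We proceed in four steps.

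\smallskip
(1) \emph{After even shifts, these objects form a partial tilting set $\Sigma$.} Let $s\prec t$, and let $f\colon X_s\to X_t[n]$ be non-zero, with cone $Z$. The space $\Hom^*(X_s,X_t)$ is one dimensional over $\End X_s$, and $\Hom^*(X_t,X_s)=0$. So $Z$ is the mutation of an exceptional pair \cite{Bondal}, and is indecomposable. (Indeed, the long exact sequences give $\Hom^*(X_s,Z)=0$ and then $\End Z\cong\End X_t$.)

Let $Y$ be some $X_u$ with $u\succeq t$, or some $P_\gamma$. As $[Z]=\beta_t-\beta_s$, we get $\chi(Z,Y)=0$ from \eqref{eq:gram}, and so $\Hom^*(Z,Y)=0$. Therefore
\begin{equation}\label{eq:bijective}
-\circ f\colon\Hom^*(X_t[n],Y)\to\Hom^*(X_s,Y)\quad\text{is bijective.}
\end{equation}
In particular, the degree of $\Hom^*(X_s,Y)$ is the sum of the degrees of $\Hom^*(X_s,X_t)$ and $\Hom^*(X_t,Y)$. Fix $z\in\Lambda$. Shift each of the other objects so that the non-zero space $\Hom^*$ between it and $X_z$ lies in degree $0$. By additivity, all the degrees are then $0$.

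\smallskip
(2) \emph{The category $\add\Sigma$ depends only on $\Lambda$, the type and the coefficients.} Put $P=\bigoplus_\gamma P_\gamma$, and identify $\End X_z$ with $F$. Choose non-zero maps $g_s\colon X_s\to X_z$ for $s\prec z$ and $g_s\colon X_z\to X_s$ for $s\succ z$, and let $g_z=1$. By \eqref{eq:bijective}, composites of non-zero maps between the $X_s$ are non-zero. The spaces $\Hom(X_s,X_t)$ with $s\preceq t$ all have dimension $d$. So for $f\colon X_s\to X_t$ there is a unique $c(f)\in F$ with
\[
g_tf=c(f)g_s\ \ (s\preceq t\preceq z),\qquad f=g_t\,c(f)\,g_s\ \ (s\preceq z\preceq t),\qquad fg_s=g_t\,c(f)\ \ (z\preceq s\preceq t).
\]
Similarly, for $p\colon X_s\to P$ we define $c(p)\in\Hom(X_z,P)$ by $p=c(p)g_s$ if $s\preceq z$, and by $c(p)=pg_s$ if $s\succeq z$. The maps $c$ are $k$-linear bijections, and they are compatible with composition.

Thus $\add\Sigma$ is determined by $\Lambda$, the algebras $F$ and $\End P$, and the bimodule $\Hom(X_z,P)$. In types $\tB$ and $\tC$ this bimodule is $M$, by Lemma \ref{lem:coeff}. In type $\tD$, each $\Hom(X_z,P_\gamma)$ is one dimensional on both sides, so the bimodule is $F\oplus F$ over $\End P\cong F\times F$.

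\smallskip
(3) \emph{The set $\Sigma$ generates $\Db\cA$.} Every finite subset of $\Sigma$ can be ordered into an exceptional sequence, and the classes of $\Sigma$ span $K(\cA)$. So Lemma \ref{lem:span} applies to every indecomposable. By Theorem \ref{thm:tilting}, $\Db\cA\cong\Kb(\add\Sigma)$.

\smallskip
(4) The roots $\varphi(\beta_s)$ and $\varphi(\gamma)$ span $K(\cA')$ and satisfy \eqref{eq:gram}. By Theorem \ref{thm:LN}(2), $\Phi'$ has the same type as $\Phi$, and $\varphi$ matches the classes of special objects. So steps (1)--(3) apply to these roots and give a partial tilting set $\Sigma'$ in $\Db\cA'$. We obtain a triangle equivalence
\[
E\colon\Db\cA\cong\Kb(\add\Sigma)\cong\Kb(\add\Sigma')\cong\Db\cA'
\]
which sends each object of $\Sigma$ to the corresponding object of $\Sigma'$. Hence $E$ induces $\varphi$.

\smallskip
Now assume $\varphi(\Phi^+)=\Phi'^+$. By Lemma \ref{lem:definite}, each indecomposable $X\in\cA$ satisfies $EX\in\cA'[n_X]$ with $n_X$ even. If $\Hom(X,Y)\ne0$, then $n_Y-n_X\in\{0,1\}$, so $n_X=n_Y$. As $\cA$ is connected, $n_X$ is a constant $n$. The functor $E[-n]$ maps $\cA$ into $\cA'$, and it reaches every positive root. It therefore restricts to an equivalence $\cA\to\cA'$.
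\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) The listed categories are directed, by Theorem \ref{thm:DR} and Proposition \ref{prop:models}. Conversely, let $\cA$ be connected and directed. If it has finitely many indecomposables, then it is of the form $\modu H$ by Theorem \ref{thm:local}. Otherwise it has a frame with data $(I,o)$, by Proposition \ref{prop:hasframe}. Let $R$ be the head with the type of this frame and the coefficients of $\cA$. By Proposition \ref{prop:frame}, the coordinates give an isometry $K(\cA)\to K(\rep(I,o;R))$ which matches the positive roots. Proposition \ref{prop:lift} yields $\cA\cong\rep(I,o;R)$.

(2) The category $\rep(J,o;R)$ does not involve the value of $o$ at the maximum of $J$. In type $\tA$ it does not involve the value at the minimum either, and the diagrams \eqref{eq:step} may be read from right to left. So the stated conditions are sufficient.

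Conversely, an equivalence induces an isometry which matches the positive roots. By Theorem \ref{thm:LN}(2), it is given by a signed bijection $(\sigma,\pi)$ from $S$ to $S'$. The coefficients agree by Lemma \ref{lem:coeff}, and $\omega$ is preserved.

Suppose first that the type is not $\tA$. For $s<t$, both roots $\sigma(t)e_{\pi(t)}\pm e_{\pi(s)}$ are positive, so $\pi(s)<\pi(t)$ and $\sigma(t)=1$. In types $\tB$ and $\tC$ we also have $\sigma=1$ at a minimum of $S$, since $e_s$ or $2e_s$ is a positive root. In types $\tD$ and $\tD'$ we have $\pi(*)=*$, which tells these two types apart. So $\pi$ restricts to an increasing bijection $I\to I'$, and $\sigma=1$ on $I$. Since $o(s)=\omega(e_t,e_s)$ for any $t>s$, we get $o'\pi=o$ away from the maximum.

In type $\tA$ the sign $\sigma$ is constant. Positivity shows that $\pi$ is increasing if $\sigma=1$ and decreasing if $\sigma=-1$. For $s<t<u$ we have $o(t)=\omega(e_u-e_t,e_t-e_s)$, and this gives $o'(\pi(t))=\sigma\,o(t)$.
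\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:derived}]
(1) The conditions are necessary by Lemmas \ref{lem:rotate}(2) and \ref{lem:coeff}. They are sufficient by Lemma \ref{lem:rotate}(2) and Proposition \ref{prop:lift}.

(2) Let $\cA=\rep(I,o;R)$. For finite $J\subset I$, let $\bS_J$ be the Serre functor of $\Db\rep(J)$, and let $L_J\subset L$ be the corresponding finite set. The induced map $\theta_J$ on $K(\rep(J))$ is characterized by $\chi(x,y)=\chi(y,\theta_Jx)$. For $t\in L_J$, write $t^+$ for the cyclic successor of $t$ in $L_J$. Formula \eqref{eq:euler} shows that $\theta_J$ is induced by
\[
e_*\mapsto e_*,\qquad e_t\mapsto\begin{cases}-e_{t^+}&\text{if $t\lhd t^+$, or in type $\tA$,}\\ \phantom{-}e_{t^+}&\text{otherwise.}\end{cases}
\]

Suppose that $\Db\cA$ has a Serre functor $\bS$. Then $\bS X\cong\bS_JX$ as soon as $\Db\rep(J)$ contains both $X$ and $\bS X$. So for distinct $t,u\in L$, the vector $\theta_J(e_t-e_u)$ is independent of $J$ for large $J$. If $t$ had no immediate successor, then $t^+$ would take infinitely many values as $J$ grows, which is impossible. The same argument with $\bS^{-1}$ gives immediate predecessors.

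Conversely, suppose that all elements have immediate successors and predecessors, and let $X$ be indecomposable. Then $\theta_J[X]$ is independent of $J$ for large $J$. By Lemma \ref{lem:definite}, so is $\bS_JX$ up to an even shift. As $\Hom(X,\bS_JX)\ne0$, Lemma \ref{lem:onedegree} shows that $Y=\bS_JX$ itself is independent of $J$.

The space $\Hom(X,Y)^*$ is one dimensional over the division algebra $\End X$. Hence any non-zero element of it defines a natural transformation $\Hom(X,-)\to\Hom(-,Y)^*$ which is invertible on every large $\Db\rep(J)$, and so on $\Db\cA$. Thus $\Hom(X,-)^*$ is representable. The same argument with $\bS_J^{-1}$ shows that $\Hom(-,X)^*$ is representable. By \cite[\S I.1]{RVdB}, $\Db\cA$ has a Serre functor.
\end{proof}

\begin{remark}\label{rem:vR}
Let $k$ be algebraically closed. Then $F=k$, and types $\tB$ and $\tC$ do not occur. An infinite cyclic order as in Theorem \ref{thm:derived}(2) can be cut open to a locally discrete linear order $\cL$ without extremal elements: make the cut directly after the set of all iterated successors of one element. So a connected directed category with Serre duality and infinitely many indecomposables is derived equivalent to $\rep(\cL,1;R)$, with $R$ of type $\tA$ or $\tD$ and constant orientation $1$.

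Evaluate a step representation just to the right of each element of $\cL$. This identifies the two categories with $\rep^{\mathrm{cfp}}(A_\cL)$ and $\rep^{\mathrm{cfp}}(D_\cL)$, as one sees from the lists of indecomposables in \cite[\S4]{vR08}. We thus recover \cite[Theorem 1.2]{vR08}. Theorems \ref{thm:main} and \ref{thm:derived} also list all hereditary categories in each of these derived equivalence classes.
\end{remark}

\begin{remark}
The one remaining finiteness hypothesis cannot simply be omitted. By \cite{DRS,Schofield}, there is a hereditary artinian ring with two simple modules and exactly five indecomposable modules. Its category of finitely generated modules is directed, but it corresponds to no Dynkin diagram.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BTR} R. Bennett-Tennenhaus and J. D. Rock, \emph{Representations of infinite species}, arXiv:2606.27668.

\bibitem{BvR} C. F. Berg and A.-C. van Roosmalen, \emph{Hereditary categories with Serre duality which are generated by preprojectives}, arXiv:1004.1653.

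\bibitem{Bondal} A. I. Bondal, \emph{Representations of associative algebras and coherent sheaves}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{53} (1989), 25--44.

\bibitem{Bourbaki} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, Paris, 1968.

\bibitem{DR75} V. Dlab and C. M. Ringel, \emph{On algebras of finite representation type}, J. Algebra \textbf{33} (1975), 306--394.

\bibitem{DR76} V. Dlab and C. M. Ringel, \emph{Indecomposable representations of graphs and algebras}, Mem. Amer. Math. Soc. \textbf{6} (1976), no. 173.

\bibitem{DR92} V. Dlab and C. M. Ringel, \emph{The module theoretical approach to quasi-hereditary algebras}, London Math. Soc. Lecture Note Ser. \textbf{168} (1992), 200--224.

\bibitem{DRS} P. Dowbor, C. M. Ringel and D. Simson, \emph{Hereditary artinian rings of finite representation type}, Lecture Notes in Math. \textbf{832} (1980), 232--241.

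\bibitem{Gabriel} P. Gabriel, \emph{Unzerlegbare Darstellungen I}, Manuscripta Math. \textbf{6} (1972), 71--103.

\bibitem{Happel88} D. Happel, \emph{Triangulated categories in the representation theory of finite dimensional algebras}, London Math. Soc. Lecture Note Ser. \textbf{119}, 1988.

\bibitem{Happel01} D. Happel, \emph{A characterization of hereditary categories with tilting object}, Invent. Math. \textbf{144} (2001), 381--398.

\bibitem{HR} D. Happel and C. M. Ringel, \emph{Tilted algebras}, Trans. Amer. Math. Soc. \textbf{274} (1982), 399--443.

\bibitem{HP} L. Hille and M. Perling, \emph{Tilting bundles on rational surfaces and quasi-hereditary algebras}, Ann. Inst. Fourier \textbf{64} (2014), 625--644.

\bibitem{IRT1} K. Igusa, J. D. Rock and G. Todorov, \emph{Continuous quivers of type $A$ (I). Foundations}, arXiv:1909.10499.

\bibitem{IRT3} K. Igusa, J. D. Rock and G. Todorov, \emph{Continuous quivers of type $A$ (III). Embeddings of cluster theories}, arXiv:2004.10740.

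\bibitem{IT} K. Igusa and G. Todorov, \emph{Continuous cluster categories I}, arXiv:1209.1879.

\bibitem{Keller} B. Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{27} (1994), 63--102.

\bibitem{LN} O. Loos and E. Neher, \emph{Locally finite root systems}, Mem. Amer. Math. Soc. \textbf{171} (2004), no. 811.

\bibitem{PRY} C. Paquette, J. D. Rock and E. Y{\i}ld{\i}r{\i}m, \emph{Categories of generalized thread quivers}, arXiv:2410.14656.

\bibitem{Reading} N. Reading, \emph{Cambrian lattices}, Adv. Math. \textbf{205} (2006), 313--353.

\bibitem{RVdB} I. Reiten and M. Van den Bergh, \emph{Noetherian hereditary abelian categories satisfying Serre duality}, J. Amer. Math. Soc. \textbf{15} (2002), 295--366.

\bibitem{Ringel02} C. M. Ringel, \emph{A ray quiver construction of hereditary abelian categories with Serre duality}, Representations of algebra, Vol. II, Beijing Normal Univ. Press, 2002, 396--416.

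\bibitem{vR08} A.-C. van Roosmalen, \emph{Classification of abelian hereditary directed categories satisfying Serre duality}, Trans. Amer. Math. Soc. \textbf{360} (2008), 2467--2503. Numbering as in arXiv:math/0601418.

\bibitem{vR12} A.-C. van Roosmalen, \emph{Hereditary uniserial categories with Serre duality}, arXiv:1011.6077.

\bibitem{vR16} A.-C. van Roosmalen, \emph{Numerically finite hereditary categories with Serre duality}, arXiv:1304.0257.

\bibitem{Schofield} A. Schofield, \emph{Hereditary artinian rings of finite representation type and extensions of simple artinian rings}, Math. Proc. Cambridge Philos. Soc. \textbf{102} (1987), 411--420.

\end{thebibliography}

\end{document}
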